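\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wnt}{wnt}
\DeclareMathOperator{\acc}{acc}

\title{Conditional Termination of Linear Loops:\\
Sharp Bounds for Octagons and Undecidability Beyond Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weakest non-termination precondition of a loop is the set of states from which it can run forever. Bozga, Iosif and Kone\v{c}n\'y showed that, for an octagonal loop with $N$ variables, this set is empty or is reached after $5^{2N}$ iterations of the pre-image. We determine the worst case asymptotically: it is $(\frac12+o(1))N^2$ iterations, and $(\frac14+o(1))N^2$ for difference bounds loops. Computing the precondition is equivalent, up to logarithmic factors, to a min-plus matrix product, and termination can be decided in expected time near-linear in the number of inequalities. A terminating octagonal loop has a linear ranking function on the states that can make $N$ steps, which is optimal, unless it terminates for parity reasons, in which case no run has more than $3N$ steps.

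We also show that computability stops at two variables per inequality. There is a fixed loop, with unit coefficients and three variables per inequality, whose termination from a given state is undecidable over the integers, the rationals and the reals.
\end{abstract}

\section{Introduction}

A \emph{linear constraint loop} repeatedly replaces its state $\x$ by a state $\x'$ that satisfies a fixed system of linear inequalities in $\x$ and $\x'$. It stops when no such state exists. The \emph{universal} termination problem asks whether all runs are finite. The \emph{conditional} termination problem asks for the set $\wnt(R)$ of states from which the transition relation $R$ has an infinite run.

Bozga, Iosif and Kone\v{c}n\'y \cite{BIK} solved both problems for \emph{octagonal} relations, whose inequalities have the form $\pm x\pm y\le c$. For $N$ integer variables and constants bounded by $\mu$, their main theorem computes $\wnt(R)$ in time $O(N^4(N+\log\mu))$. It rests on a bound for the Kleene sequence $P_0\supseteq P_1\supseteq\cdots$, where $P_n$ is the set of states that can make $n$ steps: a non-empty $\wnt(R)$ equals $P_n$ for $n=5^{2N}$. They also prove that, if $\wnt(R)$ is empty, the restriction of $R$ to this $P_n$ has a linear ranking function. It is natural to ask what the true bounds are, and how far beyond octagons $\wnt(R)$ can be computed.

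\paragraph{Contributions of this paper}
\begin{itemize}
\item The Kleene sequence of a non-terminating octagonal relation converges within $N^2/2+O(N^{3/2})$ steps, and that of a difference bounds relation within $N^2/4+O(N^{3/2})$ steps. Both leading constants are exact (Theorem~\ref{thm:index}).

\item The set $\wnt(R)$ can be computed with $O(\log N)$ shortest-path closures, hence in time $O(N^3\log N\log(N\mu))$, and computing it is at least as hard as a min-plus product (Theorem~\ref{thm:compute}). Its emptiness can be decided in expected time $m\log^{O(1)}(N\mu)$, where $m$ is the number of inequalities (Theorem~\ref{thm:decide}).

\item In the ranking function theorem, $5^{2N}$ can be replaced by $N$, and by nothing smaller. The same number $N$ is the optimal depth of multiphase ranking functions. The only exception is a loop that terminates over $\Z$ but not over $\R$, and such a loop stops within $3N$ steps (Theorem~\ref{thm:rank}).

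\item With three variables per inequality, and still unit coefficients, membership in $\wnt(R)$ is undecidable for a fixed $R$, over each of $\Z$, $\Q$ and $\R$ (Theorem~\ref{thm:undec}).
\end{itemize}

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:oct} treats octagonal relations. Section~\ref{sec:undec}, which can be read independently of it, proves undecidability. Section~\ref{sec:concl} lists what remains open.

\subsection{Related Work}

The survey \cite{BGOW} covers the area, including the algorithm of \cite{BIK}. Kone\v{c}n\'y \cite{Kon} used the pigeonhole principle on pairs of variables to decompose paths of height above $N^2$ in unfolded constraint graphs, in order to compute transitive closures. Zorzenon and Raisch \cite{ZR} obtained an $N^2$ convergence bound for real difference constraints, in the language of P-time event graphs. A quadratic upper bound is therefore not the new point of Theorem~\ref{thm:index}; the exact constants are. Rearranging the cycles of a path is a familiar technique for one-counter systems \cite{CCHPW}, and describing a periodic graph by the shifts of cycles in its quotient is classical \cite{Orl}.

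Multiphase and nested ranking functions are studied in \cite{LH,BG}. Ben-Amram, Dom\'enech and Genaim \cite{BDG} showed that terminating octagonal loops over the rationals have them, with an exponential bound on the depth inherited from \cite{BIK}.

For general linear constraint loops, Karimov, Ouaknine and Worrell \cite{KOW} recently proved that \emph{universal} termination over $\R$ is decidable. Over $\Z$ it is tied to Collatz-type questions, already for one variable \cite{Car}. Termination from a given state contains the Positivity problem for linear recurrences \cite{OW}. Ben-Amram, Genaim and Masud \cite{BGM} proved EXPSPACE-hardness for integer loops with initial conditions, and obtained undecidability after adding a disjunction or an irrational coefficient. Likewise, the undecidability result of \cite{FOPSW} for linear control systems uses non-convex control sets. To our knowledge, the decidability of termination from a given state was open over all three domains.

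\section{Preliminary Definitions}\label{sec:prelim}

The variables $x_1,\dots,x_N$ range over a domain $\D$, which is $\Z$ or $\R$ (in Section~\ref{sec:undec}, also $\Q$). A \emph{linear relation} $R$ is given by a system $A\x+B\x'\le c$ with integer entries, whose $m$ rows are called \emph{atoms}. A \emph{run} is a sequence of states $\x_0,\x_1,\dots$ in which consecutive states are related by $R$. Its \emph{length} is its number of steps, and its \emph{slack} at step $k$ is $s_k=c-A\x_k-B\x_{k+1}\ge0$.

Let $P_n$ and $\wnt(R)$ be the sets of states that start a run of length $n$ and an infinite run, respectively. The relation is \emph{well founded} if $\wnt(R)=\emptyset$. If $P_n=P_{n'}$ for some $n<n'$, then every state of $P_n$ has a successor in $P_n$, so $\wnt(R)=P_n$. The least such $n$ is the \emph{index} of $R$.

A \emph{literal} is $x_i$ or $-x_i$, and $\bar u$ denotes $-u$. An atom is \emph{octagonal} if it has the form $u-v\le c$, where $u$ and $v$ are distinct literals, primed or not. This includes $\pm2x_i\le c$. It is a \emph{difference bound} if both literals are positive. For an octagonal relation, $\mu\ge2$ bounds the absolute values of the constants. In complexity statements we assume that every variable occurs and that no two atoms have the same left-hand side.

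The \emph{constraint graph} of a conjunction of octagonal atoms has the literals as vertices. Each atom $u-v\le c$ gives two edges $u\to v$ and $\bar v\to\bar u$ of weight $c$, which are \emph{mirrors} of each other. The mirror of a walk $\pi$ from $u$ to $v$ is thus a walk from $\bar v$ to $\bar u$ with the same weight $w(\pi)$. A \emph{parity conflict} is a pair of walks, from some $u$ to $\bar u$ and back, with weights $c$ and $-c$ for an odd $c$.

\begin{prop}[{\cite{Mine,BHZ}; see \cite[Section 4.3]{BIK}}]\label{prop:oct}
Let $\phi$ be a finite conjunction of octagonal atoms, and let $\delta$ be the distance in its constraint graph.
\begin{enumerate}
\item $\phi$ is satisfiable over $\R$ if and only if the graph has no negative cycle. It is satisfiable over $\Z$ if and only if the graph has no negative cycle and no parity conflict.
\item If $\phi$ is satisfiable over $\D$, its projection onto a set of variables is defined over $\D$ by the atoms $u-v\le\delta(u,v)$, where $u,v$ are literals of these variables and $\delta(u,v)<\infty$.
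\end{enumerate}
\end{prop}

\section{Octagonal Relations}\label{sec:oct}

Throughout this section, $R$ is an octagonal relation.

\subsection{Unfolded and Folded Graphs}

Let $G$ be the constraint graph of $R(\x_0,\x_1)\wedge R(\x_1,\x_2)\wedge\cdots$. Its vertices are pairs $(u,k)$ of a literal and a \emph{level} $k\ge0$. An edge \emph{belongs to step $k$} if it comes from $R(\x_k,\x_{k+1})$, and steps $0,\dots,n-1$ form the subgraph $G^n$. An edge changes the level by at most one, and mirroring preserves levels. A walk can be translated upwards by any amount, and downwards as long as it stays on positive levels. We write $d_n(u,v)$ for the distance from $(u,0)$ to $(v,0)$ in $G^n$. By Proposition~\ref{prop:oct}, the matrix $d_n$ defines $P_n$ whenever $P_n\neq\emptyset$.

The \emph{folded graph} $F$ has the $2N$ literals as vertices. Each edge $(u,i)\to(v,j)$ of step $0$ gives an edge $u\to v$ with the same weight and with \emph{shift} $j-i$. Walks of $G$ project to $F$, and walks of $F$ lift to $G$ at all sufficiently high levels. Write $t(C)$ for the total shift of a walk $C$. For a strongly connected component $S$ of $F$, define the interval
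\[
I_S=\{\lambda\in\R \mid w(C)+\lambda\,t(C)\ge0\text{ for every cycle $C$ in $S$}\}.
\]
Only simple cycles matter, so the finite endpoints of $I_S$ are fractions with denominator at most $2N$ and absolute value at most $\Lambda=2N\mu$.

\begin{lem}\label{lem:alt}
Exactly one of the following holds.
\begin{enumerate}
\item One can choose $\lambda_S\in I_S$ for all $S$ so that $\lambda_S$ does not decrease along the edges of $F$. In this case $R$ has an infinite real run that is an affine function of time.
\item $G$ contains a negative cycle, or walks $\pi$ from $(u,k)$ to $(u,k+d)$, $\sigma$ from $(u,k)$ to $(v,l)$, and $\pi'$ from $(v,l+d)$ to $(v,l)$, with $d\ge1$ and $w(\pi)+w(\pi')<0$. In this case $R$ has no infinite real run.
\end{enumerate}
\end{lem}

\begin{proof}
A simple cycle $C$ imposes a lower bound on $I_S$ if $t(C)>0$, and an upper bound if $t(C)<0$. Let $\lambda_S$ be the maximum of $-\Lambda$ and the lower bounds of all components from which $S$ is reachable. If some $\lambda_S\notin I_S$, then either $F$ has a negative cycle of shift $0$, or a cycle $C$ of shift $p>0$ reaches a cycle $C'$ of shift $-q<0$ with $-w(C)/p>w(C')/q$. In the latter case, lift $q$ copies of $C$, the connecting walk, and $p$ copies of $C'$. Hence the condition in (1) or the condition in (2) holds.

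In case (1), choose numbers $p_u$ with $p_u-p_v\le w+\lambda_St$ for each edge $u\to v$ of weight $w$ and shift $t$ inside a component $S$. Add to them a constant for each component, increasing fast enough along a topological order. Then the values $\xi_u(k)=p_u+\lambda_Sk$, for $u\in S$, satisfy all edges of $G$. Averaging each edge with its mirror shows that $(\xi_u(k)-\xi_{\bar u}(k))/2$ defines a run.

In case (2), a negative cycle clearly excludes an infinite run. Otherwise, along an infinite run, the value of $u$ at time $k+jd$ minus that of $v$ at time $l+jd$ would be at most $w(\sigma)$ for all $j$. It would also grow by at least $-w(\pi)-w(\pi')>0$ whenever $j$ increases by one.
\end{proof}

\subsection{The Length of the Kleene Sequence}

In this subsection we assume that $R$ has an infinite real run. Fix an affine one, and let $\lambda_u$ be the slope of the literal $u$ in it. Then $\lambda_{\bar u}=-\lambda_u$, slopes do not decrease along walks, and
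\begin{equation}\label{eq:slope}
\text{a walk from $(u,k)$ to $(u,k+d)$ has weight at least $-\lambda_ud$.}
\end{equation}

The run bounds from below the weights of all walks between two given vertices. Fix two vertices of level $0$, and choose a walk $W$ of $G$ between them, if there is one, that minimizes first the weight, then the number of edges, and then the \emph{area}. The area is the sum, over the edges of $W$, of the levels of both ends. Let $h$ be the highest level of $W$. Since $W$ lies in $G^{h+1}$, our task is to bound $h$. We may assume $h\ge1$.

Fix a visit of $W$ to level $h$, the \emph{peak}. For $1\le k\le h$, let $(a_k,k)$ be the last visit to level $k$ up to the peak, and let $(\bar b_k,k)$ be the first one from the peak on. Thus $b_h=\bar a_h$. A \emph{stair} is a walk from a level $k\ge1$ to level $k+1$ that never goes below $k$, considered up to translation. From $(a_1,1)$ to $(\bar b_1,1)$, the walk $W$ consists of a sequence of stairs through $a_1,\dots,a_h$, followed by the mirror of a sequence of stairs through $b_1,\dots,b_h$. We call these sequences the two \emph{ascents}. Mirroring $W$ exchanges them. They may be replaced by any two sequences of stairs that have the same end literals as before and equal lengths.

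A non-empty sequence of stairs from $u$ to $u$ is a \emph{lap}, and one from $u$ to $\bar u$ is a \emph{turn}. Its length is its number of stairs. Slopes are at most $\lambda_{a_h}$ on the first ascent and at most $-\lambda_{a_h}$ on the second. Put
\[
L=\lceil N^{3/2}\rceil,\qquad \eps=1+4\sqrt N,
\]
and let $n_a(u)$ and $n_b(u)$ count the levels $L<k<h$ with $a_k=u$ and with $b_k=u$, respectively.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The two ascents do not contain non-empty sets of disjoint laps with the same total length. In particular, the pairs $(a_k,b_k)$ are distinct and $h\le4N^2$.
\item For every literal $u$, we have $\min(n_a(u),n_b(\bar u))\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If both total lengths were $d$, the laps would weigh at least $-\lambda_{a_h}d+\lambda_{a_h}d=0$, by \eqref{eq:slope}. Deleting them would contradict the choice of $W$.

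(2) We claim that $a_i=\bar b_k=\bar b_l$, with $k<l$ and $i\le l<h$, implies $l-k\ge i$. Let $\pi$ be the part of $W$ from $(a_i,i)$ over the peak to $(\bar b_l,l)$, and let $\pi'$ be the next part, down to $(\bar b_k,k)$. They stay on levels at least $i$ and at least $k$, respectively, and all their ends carry the same literal. Exchanging them lowers $\pi$ by $l-k>0$ and $\pi'$ by $l-i\ge0$. If $l-k<i$, both stay on positive levels, and we obtain a walk with the same weight and number of edges but smaller area. This proves the claim.

Now take the least $i$ with $L<i<h$ such that $a_i=u$ or $b_i=\bar u$, if there is one. By symmetry, assume $a_i=u$. The levels counted by $n_b(\bar u)$ are then more than $L$ apart, so there are at most $1+h/L\le\eps$ of them.
\end{proof}

\begin{cor}\label{cor:parity}
If $R$ has an infinite real run, then $d_n$ is the same for all $n>4N^2$, and $R$ is well founded over $\Z$ if and only if $G$ has a parity conflict.
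\end{cor}

\begin{proof}
The first part follows from $h\le4N^2$. A conflict lies in some $G^n$ and makes $P_n$ empty. Without one, Proposition~\ref{prop:oct} gives $P_n=P_{n+1}\ne\emptyset$ for $n>4N^2$.
\end{proof}

For the exact constant we need the following zero-sum lemma; compare \cite{Sis}.

\begin{lem}\label{lem:zero}
Let $X$ and $Y$ be lists of positive integers, each with sum at most $H$. If $|X|\,|Y|>H$, then $X$ and $Y$ have non-empty sublists with equal sums.
\end{lem}

\begin{proof}
We may assume $\sum X\le\sum Y=H$. Let $s_i$ and $t_j$ be the sums of the first $i$ entries of $X$ and the first $j$ entries of $Y$, for $0\le i<|X|$ and $0\le j<|Y|$. Two of the numbers $s_i-t_j$ agree modulo $H$. The $t_j$ are distinct modulo $H$, so $s_{i'}-s_i\equiv t_{j'}-t_j$ for some $i<i'$. Since $0<s_{i'}-s_i<H$, this difference is the sum of a cyclic interval of $Y$.
\end{proof}

For each variable $x_i$, put
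\[
\hat a_i=\max(0,\,n_a(x_i)+n_a(\bar x_i)-3\eps),\qquad
\hat b_i=\max(0,\,n_b(x_i)+n_b(\bar x_i)-3\eps).
\]
Both $\sum_i\hat a_i$ and $\sum_i\hat b_i$ are at least $h-O(N^{3/2})$. Call $x_i$ \emph{shared} if $\hat a_i>0$ and $\hat b_i>0$. Let $\alpha=\max_i\hat a_i$ and $\beta=\max_i\hat b_i$. Let $\gamma$ and $\gamma'$ be the maxima of $\hat a_i$ and $\hat b_i$ over the shared variables, or $0$ if there are none.

\begin{lem}\label{lem:ineq}
Each of $\alpha\beta$, \ $4\gamma\gamma'$, \ $(\alpha+2\gamma)\gamma'$ and $(\beta+2\gamma')\gamma$ is at most $2h$.
\end{lem}

\begin{proof}
\emph{Mirroring turns.} Suppose $\alpha\beta>2h$, and let $\hat a_i=\alpha$. Cut the first ascent at the counted visits to $\pm x_i$. The pieces between these visits are laps and turns. Ignore the at most $h/L$ pieces longer than $L$. Group the remaining laps into successive pairs, and likewise the remaining turns. This gives at least $\alpha/2$ pairs. Each pair offers one way to reduce the height of the ascent:
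\begin{itemize}
\item From a pair of laps, delete one or both, so that the deleted length is even.
\item In a pair of turns, replace the shorter one, of length $d$, by its mirror. The mirror of a turn from $u$ to $\bar u$ also leads from $u$ to $\bar u$, but it descends $d$ levels and never goes below its end. The height is reduced by $2d$.
\end{itemize}
Each reduction is even and at most the total length of its pair. The second ascent similarly offers at least $\beta/2$ reductions. Apply Lemma~\ref{lem:zero} to the halved reductions, with $H=\lfloor h/2\rfloor$. It gives non-empty sets of reductions, one in each ascent, with the same total. Carry them out.

The modified ascents stay on positive levels. Indeed, the changes begin above level $L$, each completed pair has a non-negative net rise, and at any moment at most one pair of turns is incomplete, which costs at most $L$ levels. We thus obtain a walk with the same ends as $W$. No edge is added or raised, and the area decreases.

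If no turn was mirrored, this contradicts Lemma~\ref{lem:basic}(1). Otherwise, by symmetry, the first ascent contains two turns at $\pm x_i$. It then leads from $x_i$ to $\bar x_i$ and from $\bar x_i$ to $x_i$, so $\lambda_{x_i}=0$ and $\lambda_{a_h}\ge0$. All deleted laps, in both ascents, therefore have slope at most $0$, and non-negative weight by \eqref{eq:slope}. This contradicts the choice of $W$. Hence $\alpha\beta\le2h$.

\medskip
\emph{Moving laps.} Let $v$ and $v'$ be literals that occur in both ascents, and let $u$ be a literal with $\lambda_u\le0$, possibly $u=v$. We show that, if both factors are positive,
\begin{equation}\label{eq:move}
(n_a(v)+n_a(u)-6)\,(n_b(v')-2)\le h .
\end{equation}
A literal that occurs in both ascents has slope at most $\min(\lambda_{a_h},-\lambda_{a_h})\le0$. So all laps through $u$, $v$ or $v'$ have non-negative weight.

Split the first ascent at a visit to $v'$. In each of the two parts, read the visits to $u$ and $v$ as a word. Repeatedly cut out a lap, so as to reduce a factor $uu$ to $u$, a factor $vv$ to $v$, or an alternating factor of four letters to its last two. At most three letters remain in each part, and no letter disappears altogether. List the lengths of the laps cut out, entering those through $v$ twice. This list has at least $n_a(v)+n_a(u)-6$ entries. Next, split the second ascent at a visit to $v$, cut out the laps between consecutive visits to $v'$ in each part, and enter each length twice. This list has at least $2(n_b(v')-2)$ entries. Both lists have sum at most $2h$.

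What remains of each ascent still visits $v$ and $v'$. Every lap can be put back into its own ascent, independently of the others, and a lap that was entered twice can be put into either ascent.

If \eqref{eq:move} fails, Lemma~\ref{lem:zero} gives sublists with equal sums, which use each lap $0$, $1$ or $2$ times. If no lap is used exactly once, halve these multiplicities. Delete the laps used once, move those used twice to the other ascent, and put the rest back. The two ascents again have equal lengths. The weight has not increased and there are fewer edges, a contradiction.

\medskip
\emph{The last three bounds.} We may assume that some variable is shared. A shared variable $x_i$ has a literal $v$ with $n_a(v)>\eps$. By Lemma~\ref{lem:basic}(2), $n_b(\bar v)\le\eps$, hence $n_b(v)>\eps$, hence $n_a(\bar v)\le\eps$. Since $\eps\ge5$, we get $n_a(v)\ge\hat a_i+10$ and $n_b(v)\ge\hat b_i+10$. Let $v$ and $v'$ be such literals for variables that attain $\gamma$ and $\gamma'$. With $u=v$, \eqref{eq:move} gives $2\gamma\gamma'\le h$.

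Now let $\hat a_j=\alpha$. If $\lambda_{x_j}=0$, take for $u$ the literal of $x_j$ with the larger $n_a(u)$. Then \eqref{eq:move} gives $(\gamma+\alpha/2)\gamma'\le h$. If $\lambda_{x_j}\ne0$, the first ascent changes between $x_j$ and $\bar x_j$ at most once, so it contains at least $\alpha$ disjoint laps. The second ascent contains at least $\gamma'$ disjoint laps. Lemmas~\ref{lem:basic}(1) and~\ref{lem:zero} give $\alpha\gamma'\le h$, and we add $2\gamma\gamma'\le h$. In both cases $(\alpha+2\gamma)\gamma'\le2h$. The last bound is symmetric.
\end{proof}

\begin{exa}\label{ex:lower}
Let $N\ge3$. Take the largest consecutive integers $p,q$, in either order, with $p+q\le N$, and name them so that $q$ is odd. Then $pq\ge N(N-2)/4$. Consider variables $s_0,\dots,s_{p-1},t_0,\dots,t_{q-1}$ and the relation
\[
s_0\le t_0,\qquad s_i'=s_{(i+1)\bmod p},\qquad t_j'=t_{(j+1)\bmod q}.
\]
Its first $pq$ steps test the $pq$ inequalities $s_i\le t_j$, one each. If the update of $s_{p-1}$ is changed to $s_{p-1}'=-s_0$, then the first $2pq$ steps test the $2pq$ inequalities $\pm s_i\le t_j$, because $\gcd(2p,q)=1$. Each inequality can be violated alone: set $s_i=\pm1$, $t_j=0$, the other $s$-variables to $0$ and the other $t$-variables to $1$. The zero state runs forever. The indices of the two relations are thus $pq$ and $2pq$.
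\end{exa}

\begin{thm}\label{thm:index}
Over $\Z$ or $\R$, the largest index of an octagonal relation with $N\ge3$ variables that is not well founded lies between $N(N-2)/2$ and $N^2/2+O(N^{3/2})$. For difference bounds relations, it lies between $N(N-2)/4$ and $N^2/4+O(N^{3/2})$.
\end{thm}

\begin{proof}
Example~\ref{ex:lower} gives the lower bounds. If $n$ exceeds the height $h$ of every walk $W$ chosen above, then $d_n=d_{n+1}$, so $P_n=P_{n+1}$. It remains to bound $h$.

For a difference bounds relation, $G$ is the disjoint union of its subgraph on the positive literals and the mirror of that subgraph. We may assume that $W$ lies in the former. By Lemma~\ref{lem:basic}(2), the sets $U=\{u\mid n_a(u)>\eps\}$ and $V=\{u\mid n_b(\bar u)>\eps\}$ of positive literals are disjoint. All but $O(N^{3/2})$ levels have $(a_k,\bar b_k)\in U\times V$. These pairs are distinct, and $|U|\,|V|\le N^2/4$.

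In the octagonal case we may assume $\alpha,\beta>0$, since otherwise $h=O(N^{3/2})$. Put $\rho=\sqrt{2h}$. We look for $t>0$ such that
\[
t\alpha\le\rho,\qquad \beta/t\le\rho,\qquad t\gamma+\gamma'/t\le\rho .
\]
Each condition defines an interval, so it is enough to satisfy them two at a time. We use Lemma~\ref{lem:ineq}. The first two are compatible because $\alpha\beta\le\rho^2$. The third is void if no variable is shared. Otherwise $t_0=2\gamma'/\rho$ satisfies it, because $4\gamma\gamma'\le\rho^2$. If $t_0$ violates the first condition, then $t=\rho/\alpha<t_0$ satisfies both the first and the third, since
\[
t\gamma+\gamma'/t\le(2\gamma\gamma'+\alpha\gamma')/\rho\le\rho .
\]
The second and third conditions are compatible by symmetry.

For this $t$ we have $t\hat a_i+\hat b_i/t\le\rho$ for every $i$, shared or not. Summing over $i$ and using $t+1/t\ge2$ gives $2h-O(N^{3/2})\le N\sqrt{2h}$. Hence $h\le N^2/2+O(N^{3/2})$.
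\end{proof}

\subsection{Computing Weakest Non-termination Preconditions}

A \emph{closure} of a weighted graph finds that it has a negative cycle or computes all its distances. Let $D_n$ be the matrix of distances in $G^n$ between the vertices of levels $0$ and $n$. It contains $d_n$ as a block. By Proposition~\ref{prop:oct}, it defines the $n$-fold composition $R^n$ if $R^n\neq\emptyset$. Gluing two copies of $D_n$ gives a constraint graph on $6N$ vertices. One closure of this graph decides whether $R^{2n}$ is empty and, if it is not, yields $D_{2n}$. The following procedure is the repeated squaring of \cite{BIK} with an earlier stop.
\begin{enumerate}
\item If $R$ is empty, return \emph{false}. Otherwise compute $D_1$.
\item For $n=1,2,4,\dots$ while $n\le8N^2$: if $R^{2n}$ is empty, return \emph{false}; otherwise compute $D_{2n}$, and if $d_{2n}=d_n$, return the conjunction of the finite bounds $u-v\le d_n(u,v)$.
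\item Return \emph{false}.
\end{enumerate}

\begin{thm}\label{thm:compute}
The procedure computes $\wnt(R)$ with $O(\log N)$ closures on $O(N)$ vertices, and in time $O(N^3\log N\log(N\mu))$. Conversely, the min-plus product of two $N\times N$ integer matrices can be read off from any octagonal description of $\wnt(R)$, for a suitable difference bounds relation $R$ with $3N$ variables.
\end{thm}

\begin{proof}
If a conjunction is returned, it defines $P_n=P_{2n}=\wnt(R)$. If $R$ is not well founded, Corollary~\ref{cor:parity} shows that a conjunction is returned. Finite entries of $D_n$ are weights of simple paths in $G^n$, so their absolute values are $O(N^3\mu)$. The Floyd--Warshall algorithm, stopped at the first negative diagonal entry, therefore makes $O(N^3)$ operations on numbers of $O(\log(N\mu))$ bits.

Given matrices $X,Y$ with min-plus product $Z$, let $R$ consist of the atoms $s_i-r_k'\le X_{ik}$ and $r_k'-t_j\le Y_{kj}$. Since $s'$ and $t'$ are unconstrained, $\wnt(R)=P_1$, which is defined by the atoms $s_i-t_j\le Z_{ij}$. Every octagonal atom valid on this set has the form $s_i-t_j\le c$ with $c\ge Z_{ij}$. Each defining atom can be violated by $1$ while the others hold, so it occurs in every octagonal description.
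\end{proof}

A closure takes $O(\log N)$ min-plus products, so the two problems are equivalent up to logarithmic factors.

\subsection{Deciding Well-foundedness in Near-linear Time}

We use the Las Vegas algorithm of Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW}. Given a graph with $m$ edges and integer weights of absolute value at most $K$, it returns a negative cycle or the distances from a given source, in expected time $m\log^{O(1)}(mK)$.

\begin{thm}\label{thm:decide}
Well-foundedness of an octagonal relation with $m$ atoms, over $\Z$ or $\R$, can be decided by a Las Vegas algorithm in expected time $m\log^{O(1)}(N\mu)$.
\end{thm}

\begin{proof}
For a component $S$ of $F$ and a rational $\lambda$, run the algorithm of \cite{BNW} on $S$ with the weights $w+\lambda t$, scaled to integers. Either it confirms $\lambda\in I_S$, or it returns a negative cycle. According as the shift of this cycle is positive, negative or zero, $I_S$ lies above $\lambda$, lies below $\lambda$, or is empty. If $I_S\ne\emptyset$, then $O(\log(N\mu))$ bisection steps locate the endpoints of $I_S\cap[-\Lambda,\Lambda]$ within $1/(8N^2)$, and continued fractions recover them exactly. One more call, at a candidate endpoint, detects the case $I_S=\emptyset$. A pass in topological order now decides which case of Lemma~\ref{lem:alt} holds. This settles the problem over $\R$.

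Over $\Z$, by Corollary~\ref{cor:parity}, it remains to look for a parity conflict in case (1). A conflict projects to a closed walk of weight $0$ in a component $S$ that contains some $u$ together with $\bar u$. Such a component is its own mirror, and mirroring negates shifts. Hence $I_S=-I_S$, and $0\in I_S$. Compute integers $p_v$ with $p_v-p_{v'}\le w$ for all edges $v\to v'$ of $S$, and call an edge \emph{tight} if equality holds. The closed walks of weight $0$ in $S$ are exactly the closed walks of tight edges.

Let $T$ be a strongly connected component of the tight subgraph that contains $u$ and $\bar u$. It is again its own mirror, and every walk in $T$ from $u$ to $\bar u$ has weight $p_u-p_{\bar u}$. Let $\varphi(v)$ be the shift of the path to $v$ in a spanning out-tree of $T$. Let $g$ be the gcd of the numbers $\varphi(v)+t-\varphi(v')$ over the edges $v\to v'$ of $T$. This is also the gcd of the shifts of the cycles of $T$. A walk in $T$ from $v$ to $v'$ has shift congruent to $\varphi(v')-\varphi(v)$ modulo $g$, where congruence modulo $0$ means equality. Every such shift is attained. Indeed, a closed walk through all of $T$, combined with its mirror, has shift $0$, and we can insert into it cycles whose shifts come in opposite pairs and generate $g\Z$.

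Consequently $G$ has a conflict if and only if, for some such $u$ and $T$, the number $p_u-p_{\bar u}$ is odd and $\varphi(u)\equiv\varphi(\bar u)\pmod g$. This can be tested within the stated time.
\end{proof}

\subsection{Linear Ranking Functions}

A \emph{linear ranking function} for $R$ on $P_n$ is a linear function $f$ that is bounded below on $P_n$ and satisfies $f(\x')\le f(\x)-1$ for all $(\x,\x')\in R$ with $\x\in P_n$. A \emph{nested ranking function of depth $d$} is a tuple of affine functions $f_1,\dots,f_d$ such that, with $f_0=0$, every $(\x,\x')\in R$ satisfies
\[
f_j(\x')\le f_j(\x)+f_{j-1}(\x)-1\quad(1\le j\le d),\qquad f_d(\x)\ge0 .
\]
Over the rationals or reals, this is equivalent to having a multiphase ranking function of depth $d$ \cite{BG}.

Put $M(z)=A+zB$. A \emph{multiplier} is a row vector $y\in\R[z]^m$ such that $y(z)M(z)=0$, and $y(z)\ge0$ for all real $z>1$. For a walk $\pi$ of $G$, let the coefficient of $z^k$ in the entry $e$ of $y^\pi$ count the edges of $\pi$ that come from atom $e$ at step $k$. Identify literals with signed unit row vectors. If $\pi$ leads from $(u,k)$ to $(v,l)$, telescoping gives
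\begin{equation}\label{eq:walk}
y^\pi M=z^ku-z^lv,\qquad y^\pi(1)\,c=w(\pi).
\end{equation}

\begin{lem}\label{lem:circuits}
There is a finite set of \emph{basic} multipliers with the following properties.
\begin{enumerate}
\item Each entry of a basic multiplier has degree at most $N$, and has the form $q(z)$ or $(z-1)q(z)$, where $q$ has non-negative coefficients.
\item For every multiplier $y$, the vector $y(1)$ is a non-negative combination of vectors $\eta(1)$ with $\eta$ basic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be a square submatrix of $M$ whose determinant is not the zero polynomial. View its columns as vertices and its rows as edges, a row with one non-zero entry being a self-loop. The connected components give a block decomposition of $J$. Each block is square, so each component has exactly one cycle. Expanding along leaves shows that the determinant of a block is a signed monomial or a sum of two signed monomials. It is thus $\pm z^k$, or $\pm z^k(z^p+1)$ with $p\ge0$, or $\pm z^k(z^p-1)$ with $p\ge1$. In the last case its zero at $1$ is simple, so the block has corank one at $z=1$. Therefore
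\[
\det J=\pm(z-1)^\nu q(z),
\]
where $q\neq0$ has non-negative coefficients and $\nu$ is the corank of $J(1)$. In particular, every minor of $M$ has constant sign on $z>1$.

For a real $z_0>1$, the cone $\{y\ge0\mid yM(z_0)=0\}$ is generated by its extreme rays. The support of such a ray is a minimal dependent set of $r+1\le N+1$ rows. By Cramer's rule, the ray is spanned by the vector of signed $r\times r$ minors of a suitable $(r+1)\times r$ submatrix. Since minors have constant signs on $z>1$, this polynomial vector, with the appropriate overall sign, is a multiplier. Its non-zero entries come from deleting one row of the same matrix, so their exponents $\nu$ differ by at most one. Divide it by the largest common power of $z-1$, and call the result basic. There are finitely many basic multipliers $\eta$. They satisfy (1), and $\eta(1)\ne0$.

For each $z>1$ we can now write $y(z)=\sum_\eta\theta_\eta(z)\eta(z)$ with $\theta_\eta(z)\ge0$. As $z\to1$, these coefficients stay bounded, because all terms are non-negative and $\eta(1)\ne0$. A convergent subsequence gives (2).
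\end{proof}

\begin{lem}\label{lem:bounded}
Let $y$ be a multiplier and $f(\x)=y(1)B\x$. A transition with slack $s$ changes $f$ by $y(1)c-y(1)s$. Moreover, $f$ is bounded below on $P_N$, and it is non-negative there if $c=0$.
\end{lem}

\begin{proof}
The first claim follows from $y(1)(A+B)=0$. For the second, Lemma~\ref{lem:circuits}(2) lets us assume that $y$ is basic. By Lemma~\ref{lem:circuits}(1),
\[
g(z)=\frac{y(z)-y(1)}{z-1}=\sum_{k<N}g_kz^k\quad\text{with all }g_k\ge0 .
\]
From $M(z)=(A+B)+(z-1)B$ we get $gM=-y(1)B$. Every run of length $N$ therefore satisfies $0\le\sum_{k<N}g_ks_k=g(1)c+f(\x_0)$.
\end{proof}

\begin{exa}\label{ex:rank}
For $N\ge2$, consider the well-founded relation
\[
x_1\ge0,\qquad x_i'=x_{i+1}\quad(i<N),\qquad x_N'=x_1-1 .
\]
It has a transition from $0$ to $(0,\dots,0,-1)$, so a function that decreases on it must depend on $x_N$. But $P_{N-1}$ contains $0$ and does not constrain $x_N$. Hence there is no linear ranking function on $P_{N-1}$. Next, an affine function that is non-negative on $x_1\ge0$ depends on $x_1$ only. By induction, in a nested ranking function of depth $d\le N$, the component $f_{d-j}$ depends on $x_1,\dots,x_{j+1}$ only. As $f_1$ must depend on $x_N$, no depth below $N$ is possible.
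\end{exa}

\begin{thm}\label{thm:rank}
Let $R$ be a well-founded octagonal relation.
\begin{enumerate}
\item If $R$ has no infinite real run, then it has a linear ranking function on $P_N$ and a nested ranking function of depth $N$. For $N\ge2$, both bounds are optimal.
\item Otherwise $\D=\Z$, and $R$ has no run of length $3N+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Case (2) of Lemma~\ref{lem:alt} holds. Take $y=y^C$ for the negative cycle $C$, or $y=y^\pi+y^{\pi'}+(z^d-1)y^\sigma$. By \eqref{eq:walk}, this is a multiplier with $y(1)c<0$. So there is a basic multiplier $\eta$ with $\eta(1)c<0$, which we scale so that $\eta(1)c=-1$. By Lemma~\ref{lem:bounded}, $\eta(1)B\x$ is a linear ranking function on $P_N$.

Write $\eta=\sum_{j=0}^N\eta_j(z-1)^j$. All $\eta_j$ are non-negative, by Lemma~\ref{lem:circuits}(1). The identity $\eta M=0$ says that $\eta_0(A+B)=0$, that $\eta_j(A+B)=-\eta_{j-1}B$ for $1\le j\le N$, and that $\eta_NB=0$. This is the usual Farkas form of a nested ranking function (see \cite{BG,KOW}). Explicitly, put $f_j(\x)=\eta_{j-1}B\x+\eta_jc+1$ for $1\le j\le N$, and $f_0=f_{N+1}=0$. For a transition with slack $s$ and for $0\le j\le N$,
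\[
0\le\eta_js=f_j(\x)-1-\bigl(f_{j+1}(\x')-f_{j+1}(\x)\bigr),
\]
as required. Optimality is Example~\ref{ex:rank}.

(2) By Corollary~\ref{cor:parity}, $G$ has a parity conflict $\pi,\pi'$. The multiplier $y=y^\pi+y^{\pi'}$ has non-negative coefficients $y_k$, and $y(1)c=0$. Discard the atoms that are not used by the conflict, so that all entries of $y(1)$ are positive. Every infinite real run satisfies $\sum_ky_ks_{k+j}=y(1)c=0$ for all $j\ge0$. After dropping a prefix, we thus have an infinite real run $(\x_k^*)$ whose slacks are all zero.

Suppose that $\x_0,\dots,\x_{3N+1}$ is an integer run, with slacks $s_k$. Then $\xi_k=\x_k-\x_k^*$ is a real run of $A\x+B\x'\le0$ with the same slacks. For $f(\xi)=y(1)B\xi$, Lemma~\ref{lem:bounded} gives $f(\xi_{2N+1})\ge0$. Apply the same lemma to the inverse relation, with the multiplier $z^{\deg y}y(1/z)$. It gives $y(1)A\xi_N\ge0$, that is, $f(\xi_N)\le0$. Since step $k$ changes $f$ by $-y(1)s_k\le0$, we have $s_k=0$ for $N\le k\le2N$.

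The affine relation $A\x+B\x'\equiv c\pmod2$ therefore has a run of length $N+1$. The first $N+2$ terms of its Kleene sequence are non-empty affine subspaces of $\mathbb F_2^N$, so two of them coincide. Hence it has an infinite run. Adding its equations along $\pi$, which leads from some $(u,k)$ to $(\bar u,k)$, gives $0\equiv w(\pi)\equiv1\pmod 2$, a contradiction.
\end{proof}

\section{Relations with Three Variables per Inequality}\label{sec:undec}

The obstacle to simulating a machine by a linear relation is convexity. Over $\R$, a run may follow a mixture of transitions, and even over $\Z$ there is no evident zero test. We use the braking curve of a double integrator: a particle that has exactly enough room to stop before a wall must brake fully until it stops. While one particle brakes, others are placed on their braking curves. This forces the whole run, and the braking times carry the data.

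\subsection{Machines and Words}

A \emph{scaling machine} has a finite set $Q$ of states and a partial map
\[
\delta:Q\times\Z/6\Z\to Q\times\{1,2,3,\tfrac12,\tfrac13\}.
\]
The ratio $\frac12$ is used only for even residues, and $\frac13$ only for residues divisible by $3$. A configuration $(q,n)$, with $n\ge1$, moves to $(q',\rho n)$ if $\delta(q,n\bmod6)=(q',\rho)$. It halts if this value is undefined. With counters $i,j$ encoded as $2^i3^j$, such machines simulate two-counter machines. By Minsky's theorem \cite[Chapter 14]{Min}, we can fix a scaling machine and a state $q_0$ for which halting from $(q_0,n)$ is complete for the recursively enumerable sets.

Let $\Sigma=\{0,1\}\times\{0,\dots,20\}$. We encode the $k$-th configuration $(q,n)$ of the computation, counting from $0$, by the \emph{round}
\[
(\beta,0)^n\,(\beta,1)^n\cdots(\beta,20)^n,\qquad\beta=k\bmod2,
\]
which consists of \emph{blocks} $0,\dots,20$. For a halting configuration we keep block $0$ only. The \emph{word} of the computation is the concatenation of its rounds.

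This word is read by a deterministic partial automaton with states $(q,r,\beta,i)\in Q\times\Z/6\Z\times\Sigma$, starting in $(q_0,0,0,0)$. It has the transitions
\[
(q,r,\beta,0)\xrightarrow{(\beta,0)}(q,r+1,\beta,0)
\]
and, whenever $\delta(q,r)=(q',\rho)$, the transitions
\begin{align*}
(q,r,\beta,i)&\xrightarrow{(\beta,i')}(q,r,\beta,i')\qquad\text{for }i'\in\{i,i+1\}\cap\{1,\dots,20\},\\
(q,r,\beta,20)&\xrightarrow{(1-\beta,0)}(q',1,1-\beta,0).
\end{align*}
After block $0$ of the round for $(q,n)$, the automaton is in state $(q,n\bmod6,\beta,0)$. Each transition labelled $(\beta,i)$ with $i\ge1$ has an associated ratio $\rho$.

\subsection{The Relation}

Each letter $\tau\in\Sigma$ has a \emph{timer}, consisting of a velocity $v_\tau$ and a gap $g_\tau$. Put
\[
E=36\cdot380,\qquad b_j(\rho)=36\bigl((2j+1)\rho^2+\rho\bigr)\quad(0\le j\le20).
\]
A transition $e$ labelled $(\beta,i)$ gives timer $\tau$ the integer acceleration
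\[
\acc_\tau(e)=\begin{cases}
E&\text{if }\tau=(\beta,i),\\
b_j(\rho)&\text{if }\tau=(1-\beta,j)\text{ and }1\le i\le19,\\
-19\,b_j(\rho)-E\rho&\text{if }\tau=(1-\beta,j)\text{ and }i=20,\\
0&\text{otherwise.}
\end{cases}
\]
Since $b_j(\rho)\le36\cdot372<E$, we have
\begin{equation}\label{eq:max}
\acc_\tau(e)\le E,\text{ with equality exactly when $e$ is labelled $\tau$.}
\end{equation}

Besides the timers, the relation $R$ has a variable $p_s$ for each state $s$ of the automaton and a variable $u_e$ for each transition $e$. Its constraints are, for all $e$, $s$ and $\tau$,
\begin{gather*}
u_e'\ge0,\qquad p_s=\sum_{e\text{ leaves }s}u_e',\qquad p_s'=\sum_{e\text{ enters }s}u_e',\\
v_\tau'=v_\tau+\sum_e\acc_\tau(e)\,u_e',\qquad g_\tau'=g_\tau+v_\tau+v_\tau',\qquad g_\tau'\ge0 .
\end{gather*}
A sequence of states of $R$ \emph{follows} a path of the automaton if, at each step, $p$, $u'$ and $p'$ are the unit vectors of the corresponding source, transition and target, and the timers obey the two update equations.

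If a timer starts at $(v,g)$ and receives accelerations $a_1,\dots,a_\ell$, its final gap is
\begin{equation}\label{eq:gap}
g+2\ell v+\sum_{k=1}^{\ell}\bigl(2(\ell-k)+1\bigr)a_k .
\end{equation}
The weights of the $a_k$ are positive and add up to $\ell^2$. Under a constant acceleration $a$, the timer thus ends at $(v+\ell a,\ g+2\ell v+\ell^2a)$.

\begin{lem}\label{lem:brake}
Suppose that $p$ is the unit vector of $s$, and that $(v_\tau,g_\tau)=(-E\ell,E\ell^2)$ for an integer $\ell\ge1$. Then every real run of length $\ell$ from this state follows a path labelled $\tau^\ell$ from $s$.
\end{lem}

\begin{proof}
At every step, $u'$ is non-negative with sum $1$. By \eqref{eq:max}, the accelerations $a_k$ of timer $\tau$ are at most $E$. By \eqref{eq:gap}, its final gap is $\sum_k(2(\ell-k)+1)(a_k-E)$. This must be non-negative, so all $a_k$ equal $E$, and $u'$ is always supported on transitions labelled $\tau$. At most one such transition leaves each state. By induction, $u'$ and $p'$ are unit vectors at every step.
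\end{proof}

Let $\nu_n$ be the following integer state of $R$. The vector $p$ is the unit vector of the initial state of the automaton, and $u=0$. Each timer $(0,j)$ is at $(-En,(2j+1)En^2)$, and each timer $(1,j)$ is at $(0,0)$.

\begin{lem}\label{lem:honest}
The sequence that starts in $\nu_n$ and follows the word of the computation from $(q_0,n)$ is an integer run of $R$. At the start of each block $\tau^\ell$, timer $\tau$ is at $(-E\ell,E\ell^2)$. If the computation halts in $(q,\ell)$, in a round of parity $\beta$, then the run ends with timer $(\beta,1)$ at $(-E\ell,E\ell^2)$.
\end{lem}

\begin{proof}
We show by induction that a round of parity $\beta$ and block length $\ell$ starts with each timer $(\beta,j)$ at $(-E\ell,(2j+1)E\ell^2)$ and each timer $(1-\beta,j)$ at $(0,0)$. We also check that no gap becomes negative.

Timer $(\beta,j)$ has acceleration $0$ in blocks $0,\dots,j-1$, each of which reduces its gap by $2E\ell^2$. It therefore enters block $j$ at $(-E\ell,E\ell^2)$. After $k$ steps of that block its gap is $E(\ell-k)^2$. It ends the block at $(0,0)$ and stays there for the rest of the round.

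Timer $(1-\beta,j)$ stays at $(0,0)$ during block $0$. If the machine does not halt, let $\rho$ be the ratio and $b=b_j(\rho)$. Blocks $1,\dots,19$ bring the timer to $(19b\ell,\,361b\ell^2)$, with an increasing gap. Block $20$ brings it to velocity $-E\rho\ell$ and gap
\[
(380b-E\rho)\ell^2=(2j+1)E(\rho\ell)^2 .
\]
During block $20$ the gap is a concave function of time with non-negative end values, so it stays non-negative. Since $\rho\ell$ is the next block length, the induction is complete.
\end{proof}

\begin{thm}\label{thm:undec}
There is a fixed linear relation, each of whose atoms has at most three variables, coefficients $\pm1$ and constant $0$, such that membership of a given integer state in its weakest non-termination precondition is undecidable. This holds over each of $\Z$, $\Q$ and $\R$.
\end{thm}

\begin{proof}
If the machine does not halt from $(q_0,n)$, Lemma~\ref{lem:honest} gives an infinite integer run of $R$ from $\nu_n$. Conversely, consider an infinite real run from $\nu_n$. By Lemmas~\ref{lem:brake} and~\ref{lem:honest}, and induction on the blocks, it follows the word of the computation. If the machine halted in $(q,\ell)$, the run would then have to follow a transition labelled $(\beta,1)$ from $(q,\ell\bmod6,\beta,0)$. There is no such transition. Over all three domains, therefore, $\nu_n\in\wnt(R)$ if and only if the machine does not halt from $(q_0,n)$.

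It remains to put the atoms in the stated form. Split each equation into two inequalities. Write each inequality as $l_1+\dots+l_k\le0$, where the $l_i$ are literals, primed or not, repeated as often as needed. With fresh variables $w_1,\dots,w_k$, replace it by
\[
l_1-w_1'\le0,\qquad w_{i-1}'+l_i-w_i'\le0\quad(2\le i\le k),\qquad w_k'\le0 .
\]
The unprimed $w_i$ do not occur. Over each domain, the runs of the new relation thus project exactly onto the runs of $R$, whatever the initial values of the $w_i$.
\end{proof}

In particular, this precondition is not definable in Presburger arithmetic, nor, in the real case, in the first-order theory of the real field.

\section{Conclusion}\label{sec:concl}

For octagonal relations we have determined the asymptotic length of the Kleene sequence, the cost of computing $\wnt(R)$ up to logarithmic factors, and the exact look-ahead needed for a linear ranking function in the absence of parity conflicts. With a third variable per inequality, conditional termination becomes undecidable. Over $\R$, this contrasts with the decidability of universal termination \cite{KOW}.

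Several questions remain open. We do not know whether the error term in Theorem~\ref{thm:index} is $O(N)$, or what the best bound in Theorem~\ref{thm:rank}(2) is. Our results do not cover two variables per inequality with arbitrary coefficients. Finally, the reduction of Section~\ref{sec:undec} depends on the initial state, and it does not settle universal termination over $\Z$ or $\Q$.

\end{document}
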